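\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*),itemsep=2pt}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\Ss}{\mathrel{\mathcal S}}
\newcommand{\cf}{\triangleright}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\fix}[2]{\mathsf{fix}\,#1.#2}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\rcv}[2]{\lfloor #1?(x).#2\rfloor}
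\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\et}[1]{\xmapsto{#1}}
\newcommand{\wt}[1]{\xRightarrow{#1}}
\newcommand{\wk}{\Longrightarrow}
\newcommand{\red}{\rightarrow}
\newcommand{\bk}{\approx_\kappa}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\upd}{\mathrm{upd}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\lis}{\mathsf{listen}}
\newcommand{\snd}{\mathsf{send}}
\newcommand{\clm}{\mathsf{claim}}
\newcommand{\Ready}{\mathsf{Ready}}
\newcommand{\Armed}{\mathsf{Armed}}
\newcommand{\rl}[3]{\text{(#1)}\ \dfrac{#2}{#3}}
\newcommand{\ax}[2]{\text{(#1)}\ \ #2}

\title{Full abstraction for MAC-layer communications\\ without well-formedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CCCP is a timed process calculus for wireless networks with collisions. Cerone, Hennessy and Merro proposed a weak bisimilarity for it, stated that it is fully abstract on well-formed configurations, and argued that well-formedness and guarded recursion are both needed. We prove a full abstraction theorem that needs neither. We first show that the original bisimilarity is unsound, even on finite well-formed networks, because it does not record who is first to use an idle channel. We then add one action that records this and, for unguarded recursion, one premise to the rule for delivery. On all configurations the resulting bisimilarity coincides with reduction barbed congruence. It also coincides with the barbed congruence of Milner and Sangiorgi, in which the observer is fixed in advance. It follows that the original completeness theorem holds without well-formedness. Finally, we identify a class of observers whose power the original bisimilarity captures exactly.
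\end{abstract}

\section{Introduction}\label{sec:intro}

Protocols at the MAC sublayer of a wireless network decide which station may use a channel, and when. A process calculus for this layer has to represent two facts that higher-level models ignore: transmissions last for some time, and transmissions that overlap are corrupted. Several calculi address these issues \cite{LS10,MBS11,WL13,GHM19}. We are concerned with the Calculus of Collision-prone Communicating Processes (CCCP) of Cerone, Hennessy and Merro \cite{CHM15}.

A network in CCCP is a \emph{configuration} $\Gamma\cf W$, consisting of the code $W$ of the stations and a record $\Gamma$ of the transmissions in progress. Networks are compared by \emph{reduction barbed congruence} $\simeq$, in the style of Honda and Yoshida \cite{HY95}. The basic observation is that a channel is \emph{exposed}, meaning that it carries a transmission. As a proof method, \cite{CHM15} introduces a weak bisimilarity $\approx$ over a set of extensional actions. Its main theorem states that $\approx$ is sound for $\simeq$, and complete on \emph{well-formed} configurations, those in which no station is in the middle of a reception on an idle channel. Well-formedness and guarded recursion together ensure that time can always advance, and the tests in the completeness proof depend on this. Two examples in \cite[Section~4.2]{CHM15} are offered as evidence that neither hypothesis can be removed. We know of no later strengthening or correction of this theorem.

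The aim of this paper is to characterise $\simeq$ on all configurations. The first obstacle appears before any hypothesis is dropped, since $\approx$ is not sound (Example~\ref{ex:unsound}). An observer may offer a choice between broadcasting on an idle channel and listening to it. It then learns whether it or the network was first to use the channel, and the actions of \cite{CHM15} do not carry this information. We add an action $\kappa(c,v)$, by which the environment \emph{claims} the idle channel $c$ with the value $v$. For the calculus of \cite{CHM15} nothing else changes. When unguarded recursion is admitted we also hide a delivered value if time stops before the value can be inspected.

Write $\bk$ for the resulting weak bisimilarity, and $\cong$ for barbed congruence in the sense of Milner and Sangiorgi \cite{MS92}, where a single parallel observer is chosen before the computation starts. Our main result, Theorem~\ref{thm:main}, is that
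\[
 \cC_1\bk\cC_2\quad\Longleftrightarrow\quad\cC_1\simeq\cC_2\quad\Longleftrightarrow\quad\cC_1\cong\cC_2
\]
for all configurations, well-formed or not, with arbitrary recursion. No assumption is made on the number of values or on their transmission times.

The completeness proof rests on a test for exposure that takes no time. This test separates the configurations in both of the examples of \cite{CHM15} just mentioned (Example~\ref{ex:notime}). In fact the completeness theorem of \cite{CHM15} holds for every configuration of the original calculus (Corollary~\ref{cor:complete}). Its soundness theorem can be recovered if either the networks or the observers avoid choices between sending and listening on one channel (Theorem~\ref{thm:unmixed}).

The paper is organised as follows. Section~\ref{sec:calculus} recalls the calculus and defines the contextual equivalences. Section~\ref{sec:ext} presents the extensional actions and the bisimilarity, with examples that justify the two changes. Section~\ref{sec:fa} proves soundness (Section~\ref{sec:sound}) and completeness (Section~\ref{sec:complete}). Section~\ref{sec:apps} applies the results to the original bisimilarity, and Section~\ref{sec:concl} discusses related work. The proofs of some technical lemmas are in the Appendix.

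\section{The calculus}\label{sec:calculus}

The syntax and semantics below are those of \cite{CHM15}, except that we do not require recursion to be guarded.

\subsection{Syntax}

Let $c,d,\dots$ range over channels and $u,v,w$ over closed values, which include an error value $\err$. Transmitting $v$ takes $\delta_v\geq1$ time slots. Expressions $e$ are built from values and data variables. A closed expression has a value $\ev e$, and $\ev v=v$. A test $b$ is either an equation $e_1=e_2$ or an exposure check $\mathsf{exp}(c)$. System terms and processes are given by
\begin{align*}
 W&::=P\ \big|\ c[x].P\ \big|\ W_1\,|\,W_2\ \big|\ \nu c{:}(n,v).W\\
 P,Q&::=\out ce.P\ \big|\ \rcv cP Q\ \big|\ \sigma.P\ \big|\ \tau.P\ \big|\ P+Q\ \big|\ [b]P,Q\ \big|\ X\ \big|\ \nil\ \big|\ \fix XP.
\end{align*}
The parallel components $P$ and $c[x].P$ of a term are its \emph{stations}; the latter is an \emph{active receiver}. Terms are taken up to $\alpha$-conversion and trailing occurrences of $\nil$ are omitted. We write $c?(x).P$ for the persistent listener $\fix X{\rcv cPX}$, where $X$ is not free in $P$. A term \emph{listens on} $c$ if it contains a receiver $\rcv cPQ$, with $c$ free, underneath no operators other than choice, recursion, parallel composition and restriction.

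A channel environment $\Gamma$ assigns to each channel an \emph{entry} $(n,v)$, consisting of a \emph{timer} $n\in\mathbb N$ and a value. The channel is \emph{idle} if $n=0$ and \emph{exposed} otherwise. In \cite{CHM15} a fresh idle channel is always taken to be available, so we require every environment to leave infinitely many channels idle; see Remark~\ref{rem:fresh}. A \emph{configuration} is a pair $\cC=\Gamma\cf V$ with $V$ a closed system term. We write $\ex(\cC)$ or $\ex(\Gamma)$ for its set of exposed channels, and $\cC\,|\,W$ for $\Gamma\cf V\,|\,W$.

A configuration is \emph{well-formed} if each active receiver is on an exposed channel, the entry of a restricted channel being read from its binder. A term or configuration is \emph{guarded} if, in each subterm $\fix XP$, every free occurrence of $X$ in $P$ lies within a broadcast, a receiver, a delay $\sigma.Q$ or a matching. The configurations of \cite{CHM15} are the guarded ones.

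\subsection{Intensional semantics}

The intensional transitions $\Gamma\cf W\tr\lambda W'$, with $\lambda$ one of $c!v$, $c?v$, $\tau$, $\sigma$, are defined in Table~\ref{tab:int}. Those with $\lambda\ne\sigma$ are \emph{instantaneous}. Each label also acts on environments. The map $\upd_\tau$ is the identity, and $\upd_\sigma$ decreases every positive timer by one. The maps $\upd_{c!v}$ and $\upd_{c?v}$ are equal. They replace the entry $(n,u)$ of $c$ by $(\delta_v,v)$ if $n=0$, and by $(\max(n,\delta_v),\err)$ otherwise.

\begin{table}[t]
\small
\begin{gather*}
\rl{Snd}{\ev e=v}{\out ce.P\tr{c!v}\sigma^{\delta_v}.P}\qquad
\rl{Rcv}{c\text{ idle}}{\rcv cPQ\tr{c?v}c[x].P}\\[4pt]
\rl{RcvIgn}{c\text{ exposed, or }W\text{ does not listen on }c}{W\tr{c?v}W}\qquad
\rl{RcvLate}{c\text{ exposed}}{\rcv cPQ\tr\tau c[x].P\{\err/x\}}\\[4pt]
\ax{Tau}{\tau.P\tr\tau P}\qquad
\rl{Then}{b\text{ true in }\Gamma}{[b]P,Q\tr\tau\sigma.P}\qquad
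\rl{Else}{b\text{ false in }\Gamma}{[b]P,Q\tr\tau\sigma.Q}\\[4pt]
\ax{TimeNil}{\nil\tr\sigma\nil}\qquad
\ax{Sleep}{\sigma.P\tr\sigma P}\qquad
\rl{Timeout}{c\text{ idle}}{\rcv cPQ\tr\sigma Q}\\[4pt]
\rl{ActRcv}{\Gamma(c)=(n,v),\ n>1}{c[x].P\tr\sigma c[x].P}\qquad
\rl{EndRcv}{\Gamma(c)=(1,v)}{c[x].P\tr\sigma P\{v/x\}}\\[4pt]
\rl{Sum}{P\tr\lambda W\quad\lambda\in\{\tau,c!v\}}{P+Q\tr\lambda W}\qquad
\rl{SumRcv}{P\tr{c?v}W\quad c\text{ idle}\quad P\text{ listens on }c}{P+Q\tr{c?v}W}\\[4pt]
\rl{SumTime}{P\tr\sigma P'\quad Q\tr\sigma Q'}{P+Q\tr\sigma P'+Q'}\qquad
\rl{Rec}{P\{\fix XP/X\}\tr\lambda W}{\fix XP\tr\lambda W}\\[4pt]
\rl{TauPar}{W_1\tr\tau W_1'}{W_1|W_2\tr\tau W_1'|W_2}\qquad
\rl{Sync}{W_1\tr{c!v}W_1'\quad W_2\tr{c?v}W_2'}{W_1|W_2\tr{c!v}W_1'|W_2'}\\[4pt]
\rl{Par}{W_1\tr\lambda W_1'\quad W_2\tr\lambda W_2'\quad\lambda\in\{c?v,\sigma\}}{W_1|W_2\tr\lambda W_1'|W_2'}\qquad
\rl{Res}{\Gamma[c\mapsto s]\cf W\tr\lambda W'}{\Gamma\cf\nu c{:}s.W\tr{\lambda'}\nu c{:}s'.W'}
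\end{gather*}
\caption{Intensional semantics. The environment $\Gamma$ is left implicit where it does not change, and symmetric rules are omitted. For $\lambda=c?v$, rule (Rec) requires that $c$ is idle and $P$ listens on $c$. In (Res), $s'=\upd_\lambda(\Gamma[c\mapsto s])(c)$, and either $\lambda=c!v$ and $\lambda'=\tau$, or $\lambda'=\lambda$ does not mention $c$.}
\label{tab:int}
\end{table}

Two details of the table fix the reading of the printed rules of \cite{CHM15}. In (Res) both the body and the local entry evolve, as they do in the examples of that paper. The side condition on (Rec) prevents an ignored input from unfolding a recursion, as its input enabledness lemma requires. Our counterexample to soundness uses neither rule.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $\Gamma\cf W$ be a configuration.
\begin{enumerate}
\item Its transitions depend only on the entries of the free channels of $W$. The instantaneous transitions, and the existence of a $\sigma$-transition, depend only on which of these channels are exposed. The residual of a $\sigma$-transition depends in addition on which have timer $1$, and on the values of those channels, which are only substituted for data variables.
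\item There is a $c?v$-transition for all $c$ and $v$, and the possible residuals do not depend on $v$. If $c$ is idle, every station listening on $c$ becomes an active receiver on $c$ and the others are unchanged. If $c$ is exposed, no station changes.
\item There is at most one $\sigma$-transition. If there is one, there is no transition labelled $\tau$ or $c!v$.
\item If $W=W_1\,|\,W_2$, every transition can be derived by (TauPar), (Sync) or (Par).
\item Let $c$ be idle and $\Gamma\cf W\tr{c!v}W'$, where the broadcasting station is $P$ and its residual is $\sigma^{\delta_v}.Q$. Then $\Gamma\cf W\tr{c?u}W''$ for every $u$, where $W''$ is $W'$ with this residual replaced by an active receiver on $c$ if $P$ listens on $c$, and by $P$ otherwise. In the latter case $\Delta\cf W''\tr{c!v}W'$ whenever $\ex(\Delta)=\ex(\Gamma)\cup\{c\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See the Appendix.
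\end{proof}

\subsection{Reduction semantics and behavioural equivalence}

A transition $\Gamma\cf W\tr\lambda W'$ that is not an input gives a \emph{reduction} $\Gamma\cf W\red\upd_\lambda(\Gamma)\cf W'$. It is a \emph{time step} if $\lambda=\sigma$. A \emph{run} is a finite sequence of reductions, and it is \emph{instantaneous} if it contains no time step. A configuration has a \emph{weak barb} on $c$, written $\cC\Downarrow_c$, if $\cC\red^*\cC'$ for some $\cC'$ with $c\in\ex(\cC')$.

\begin{definition}
A symmetric relation $\RR$ on configurations is a \emph{barbed bisimulation} if, whenever $\cC_1\RR\cC_2$, the two have the same weak barbs, and $\cC_1\red\cC_1'$ implies $\cC_2\red^*\cC_2'$ with $\cC_1'\RR\cC_2'$. The largest one is written $\bb$.
\begin{enumerate}
\item \emph{Reduction barbed congruence}, $\simeq$, is the largest barbed bisimulation $\RR$ such that $\cC_1\RR\cC_2$ implies $\cC_1|W\RR\cC_2|W$ for every closed system term $W$.
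\item \emph{Barbed congruence} is defined by $\cC_1\cong\cC_2$ if $\cC_1|W\bb\cC_2|W$ for every such $W$.
\end{enumerate}
\end{definition}

Clearly $\simeq$ is contained in $\cong$. We call $W$ a \emph{simple observer} for $\Gamma_1\cf V_1$ and $\Gamma_2\cf V_2$ if it is guarded and restriction-free, and both $\Gamma_1\cf W$ and $\Gamma_2\cf W$ are well-formed.

\section{Extensional semantics}\label{sec:ext}

\subsection{Extensional actions}

The extensional actions $\cC\et\alpha\cC'$ are defined in Table~\ref{tab:ext}. The $\tau$-actions are exactly the instantaneous reductions, and the $\sigma$-actions are exactly the time steps. The table differs from that of \cite{CHM15} in rule (Claim) and in the last premise of (Deliver), which uses the following notion.

\begin{table}[t]
\small
\begin{gather*}
\rl{Internal}{\Gamma\cf W\tr\lambda W'\quad\lambda\in\{\tau,c!v\}}{\Gamma\cf W\et\tau\upd_\lambda(\Gamma)\cf W'}\qquad
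\rl{Input, Time}{\Gamma\cf W\tr\lambda W'\quad\lambda\in\{c?v,\sigma\}}{\Gamma\cf W\et\lambda\upd_\lambda(\Gamma)\cf W'}\\[6pt]
\rl{Idle}{c\notin\ex(\cC)}{\cC\et{\iota(c)}\cC}\qquad
\rl{Claim}{c\notin\ex(\cC)\quad\cC\et{c?v}\cC'}{\cC\et{\kappa(c,v)}\cC'}\\[6pt]
\rl{Deliver}{\Gamma(c)=(1,v)\quad\Gamma\cf W\et\sigma\cC'\quad\hor(\cC')\geq1}{\Gamma\cf W\et{\gamma(c,v)}\cC'}
\end{gather*}
\caption{Extensional actions}\label{tab:ext}
\end{table}

\begin{definition}[Horizon]
The \emph{horizon} $\hor(\cC)\in\mathbb N\cup\{\infty\}$ is the supremum of the number of $\sigma$-actions in a sequence of $\tau$-, input and $\sigma$-actions starting from $\cC$.
\end{definition}

Inputs and $\tau$-actions never increase the horizon and never decrease a timer. A $\sigma$-action decreases a finite horizon by at least one. Moreover $\hor(\cC|W)\le\hor(\cC)$, because by Lemma~\ref{lem:basic}(4) a sequence of actions of $\cC|W$ projects to one of $\cC$, with the broadcasts of $W$ becoming inputs. In the calculus of \cite{CHM15} the new premise of (Deliver) always holds.

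\begin{lemma}\label{lem:guarded}
If $\cC$ is guarded and $\cC\et\sigma\cC'$, then $\hor(\cC')\ge1$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Bisimulation equivalence}

We write $\wk$ for the reflexive and transitive closure of $\et\tau$. The weak action $\wt\alpha$ is $\wk$ if $\alpha=\tau$, and $\wk\et\alpha\wk$ otherwise.

\begin{definition}
A relation $\RR$ \emph{transfers} the action $\alpha$ if $\cC_1\RR\cC_2$ and $\cC_1\et\alpha\cC_1'$ imply $\cC_2\wt\alpha\cC_2'$ for some $\cC_2'$ with $\cC_1'\RR\cC_2'$. A \emph{bisimulation} is a symmetric relation that transfers every action, and $\bk$ is the largest bisimulation. Strong bisimilarity for the same actions is written $\sim$.

The relation $\approx$ of \cite{CHM15} is defined like $\bk$, after deleting rule (Claim) and the last premise of (Deliver).
\end{definition}

A symmetric relation that transfers the actions $\iota(c)$ preserves $\ex$, since $\tau$-actions cannot make an exposed channel idle. One that transfers $\tau$, inputs and $\sigma$ preserves $\hor$. In particular $\bk$, $\sim$ and $\approx$ preserve both.

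The next two examples show why the two changes are needed.

\begin{example}[On the rule (Claim)]\label{ex:unsound}
Fix a value $w$ and distinct channels $a,c,d$, and let
\[
 J=\out cw\,|\,\out cw,\qquad P_2=\out cw+\rcv c{\out aw},\qquad P_1=P_2+\rcv c\nil .
\]
Let $\cC_i=\Gamma\cf P_i\,|\,J$, where all channels are idle in $\Gamma$. These configurations are well-formed, and contain no recursion or restriction. We show that $\cC_1\approx\cC_2$ and $\cC_1\not\cong\cC_2$, whence $\cC_1\not\simeq\cC_2$.

We use two facts. First, stations $\sigma^k.\nil$, and $c[x].\nil$ with $c$ exposed, can be discarded up to $\approx$. Indeed they ignore inputs, never broadcast, and always let time pass. Second, let $U$ consist of one or two copies of $\out cw$, and let $n,n'\ge1$ satisfy $\max(n,\delta_w)=\max(n',\delta_w)$. Then
\begin{equation}\label{eq:jam}
 \Delta[c\mapsto(n,u)]\cf U\ \approx\ \Delta[c\mapsto(n',u')]\cf U .
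\end{equation}
This is because neither side lets time pass, inputs lead to pairs of the same form, and a broadcast of $U$ makes the two sides equal.

Now consider the pairs $(\Delta\cf P_1|J,\ \Delta\cf P_2|J)$ with $c$ idle in $\Delta$. Neither side has a $\sigma$- or $\gamma$-action. The $\iota$-actions and the inputs on other channels lead to pairs of the same form. Every other action of the right side is an action of the left side with the same residual. The left side has two further kinds of action, in which $P_1$ becomes $c[x].\nil$.
\begin{itemize}
\item An input $c?v$ leads, up to $\approx$, to $\Delta[c\mapsto(\delta_v,v)]\cf J$. The right side answers with the broadcast of $P_2$ followed by the input, reaching $\Delta[c\mapsto(\max(\delta_v,\delta_w),\err)]\cf J$ up to $\approx$.
\item A broadcast of $J$ leads, up to $\approx$, to $\Delta[c\mapsto(\delta_w,w)]\cf\out cw$. The right side answers with the broadcast of $P_2$ followed by one of $J$, reaching $\Delta[c\mapsto(\delta_w,\err)]\cf\out cw$ up to $\approx$.
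\end{itemize}
In both cases \eqref{eq:jam} applies. Hence $\cC_1\approx\cC_2$.

To separate the two configurations, let
\[
 T=\out cw.\out dw+\rcv c\nil .
\]
In $\cC_1|T$, let $T$ broadcast and let $P_1$ become $c[x].\nil$. The result has a weak barb on $d$ and none on $a$. No configuration reachable from $\cC_2|T$ has this property. Indeed $\cC_2|T\Downarrow_a$, and each of its reductions is a broadcast on $c$. If $P_2$ or $J$ broadcasts first, then $T$ is forced to receive and the barb on $d$ is lost. If $T$ broadcasts first, then $P_2$ is forced to become $c[x].\out aw$. In this case the broadcasts on $a$ and $d$ start in the same slot and end in the same slot, so every later configuration has both weak barbs or neither.

Thus the contextuality and soundness theorems of \cite[Section~4.1]{CHM15} fail as stated. The failing case is that of a broadcast by the context, which is not written out in their proof.
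\end{example}

\begin{example}[On the rule (Deliver)]\label{ex:deliver}
Let $\Omega=\fix X{\tau.X}$ and $v\ne w$. The original action $\gamma(c,v)$ shows that
\[
 \Gamma[c\mapsto(1,v)]\cf\sigma.\Omega\ \not\approx\ \Gamma[c\mapsto(1,w)]\cf\sigma.\Omega .
\]
However $\hor(\Delta\cf\Omega)=0$ for every $\Delta$, so in Table~\ref{tab:ext} these terms have no $\gamma$-actions. The pairs $(\Delta_1\cf U,\Delta_2\cf U)$, where $U\in\{\sigma.\Omega,\Omega\}$ and $\Delta_1,\Delta_2$ have the same timers, therefore form a bisimulation. By Theorem~\ref{thm:sound} below the two configurations are related by $\simeq$. An observer does receive the value, but it would need one more slot to act on the outcome of a matching.
\end{example}

We close the section with four technical results. The second and third say that differences which could only appear beyond the horizon are invisible. The fourth compares weak inputs with weak claims.

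\begin{lemma}[Image-finiteness]\label{lem:finite}
For all $\cC$ and $\alpha$, the set $\{\cC':\cC\wt\alpha\cC'\}$ is finite.
\end{lemma}

\begin{lemma}[Data beyond the horizon]\label{lem:data}
Suppose $\hor(\cC)=0$, and $W_1,W_2$ are obtained from one term by two substitutions of closed values for data variables. Then $\cC|W_1\sim\cC|W_2$.
\end{lemma}

\begin{lemma}[Transmissions beyond the horizon]\label{lem:beyond}
Suppose $\hor(\cC)<k\in\mathbb N$. Let $\cE$ be obtained from $\cC$ by changing the entry of $c$, whose timer is at least $k$ in both, and possibly replacing one station $\sigma^m.Q$ with $m\ge k$ by an active receiver on $c$. Then $\cC\sim\cE$.
\end{lemma}

\begin{lemma}[Late inputs]\label{lem:late}
Let $c$ be idle in $\cC$ and $\cC\wt{c?v}\cC'$. Then $\cC\wt{\kappa(c,v)}\cC''$, where one of the following holds.
\begin{enumerate}
\item $\cC''=\cC'$.
\item In the given weak input, a station listening on $c$ broadcasts some value $u$ on $c$, leaving a residual $\sigma^{\delta_u}.Q$ in $\cC'$. In $\cC''$ this residual is replaced by an active receiver on $c$. Otherwise $\cC'$ and $\cC''$ differ only in the entry of $c$, whose timer is at least $\delta_v$ in both.
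\end{enumerate}
\end{lemma}

The four proofs are in the Appendix.

\section{Full abstraction}\label{sec:fa}

This section is devoted to the proof of the main result.

\begin{theorem}[Full abstraction]\label{thm:main}
For arbitrary configurations $\cC_1$ and $\cC_2$ the following are equivalent:
\begin{enumerate}
\item $\cC_1\bk\cC_2$;
\item $\cC_1\simeq\cC_2$;
\item $\cC_1\cong\cC_2$;
\item $\cC_1|W\bb\cC_2|W$ for every simple observer $W$.
\end{enumerate}
\end{theorem}

The implications from (2) to (3) and from (3) to (4) are immediate. Theorem~\ref{thm:sound} shows that (1) implies (2), and Theorem~\ref{thm:complete} that (4) implies (1). Both proofs use bisimulation up to strong bisimilarity \cite{Mil89}: if the $\alpha$-actions of pairs in $\Ss$ are weakly matched with residuals in ${\sim}{\Ss}{\sim}$, then ${\sim}{\Ss}{\sim}$ transfers $\alpha$.

\subsection{Soundness}\label{sec:sound}

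A $\tau$-action may hide a broadcast, and so may affect a parallel component. This effect is determined by the channels that become exposed.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\cC=\Gamma\cf V$ and $\cC\wk\cC'$.
\begin{enumerate}
\item If $\ex(\cC')=\ex(\cC)$, then $\cC|W\wk\cC'|W$.
\item If $\ex(\cC')=\ex(\cC)\cup\{c\}$ and $\Gamma\cf W\tr{c?v}W'$, then $\cC|W\wk\cC'|W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of exposed channels can only grow along $\cC\wk\cC'$. In (1), every broadcast on a free channel is therefore on an exposed one, and $W$ ignores it. In (2), if $c$ is exposed in $\cC$ then $W'=W$ and (1) applies. Otherwise exactly one step is a broadcast on an idle free channel, and that channel is $c$. By Lemma~\ref{lem:basic}(1,2), $W$ can move to $W'$ at this step. Part (1) covers the steps before and after it.
\end{proof}

\begin{theorem}[$\bk$ is contextual]\label{thm:ctx}
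If $\cC_1\bk\cC_2$ then $\cC_1|W\bk\cC_2|W$ for every $W$.
\end{theorem}
\begin{proof}
Let $\Ss$ consist of the pairs $(\cC_1|W,\cC_2|W)$ with $\cC_1\bk\cC_2$. We match each action of $\cC_1|W$ up to $\sim$. Since $\ex(\cC_1)=\ex(\cC_2)$, the $\iota$-actions agree, and $W$ has the same instantaneous transitions on both sides. By Lemma~\ref{lem:basic}(4) the following cases remain.

\smallskip
\emph{(a) $W$ makes a $\tau$-transition.} The same transition is available in $\cC_2|W$.

\smallskip
\emph{(b) $\cC_1\et\tau\cC_1'$, and $W$ either stays still or receives a broadcast of $\cC_1$ on $c$.} We have $\cC_2\wk\cC_2'$ with $\cC_1'\bk\cC_2'$. Then $\ex(\cC_2')=\ex(\cC_1')$, and this set is $\ex(\cC_2)$ or $\ex(\cC_2)\cup\{c\}$ respectively. Lemma~\ref{lem:lift} gives the match.

\smallskip
\emph{(c) $\cC_1\et{c?v}\cC_1'$, and $W$ moves to $W'$ with label $c!v$ or $c?v$.} This covers the broadcasts of $W$, and the inputs and claims of $\cC_1|W$. We regard the action of $\cC_1$ as $\kappa(c,v)$ if $c$ is idle, and as $c?v$ otherwise. In both cases its match has the form
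\[
 \cC_2\wk\cE\et{c?v}\cE'\wk\cC_2',\qquad\cC_1'\bk\cC_2',
\]
where $c$ is idle in $\cE$ exactly when it is idle in $\cC_2$. As $\ex(\cC_2')=\ex(\cC_2)\cup\{c\}$, we get $\ex(\cE)=\ex(\cC_2)$ and $\ex(\cE')=\ex(\cC_2')$. So $W$ can make its transition in the environment of $\cE$, and $\cE|W$ moves to $\cE'|W'$ with the required label. By Lemma~\ref{lem:lift}(1), $\cC_2|W\wk\cE|W$ and $\cE'|W'\wk\cC_2'|W'$.

\smallskip
\emph{(d) $\cC_1|W\et\sigma\cC_1'|W_1$.} Here $\cC_1\et\sigma\cC_1'$, so
\[
 \cC_2\wk\cE\et\sigma\cE'\wk\cC_2',\qquad\cC_1'\bk\cC_2'.
\]
By Lemma~\ref{lem:basic}(3), neither $\cC_1$ nor $\cE$ has a $\tau$-action. Matching $\cC_2\wk\cE$ therefore gives $\cC_1\bk\cE$, and so $\ex(\cE)=\ex(\cC_2)$. We have $\ex(\cE')\subseteq\ex(\cC_2')=\ex(\cC_1')$. The match for $\cE\et\sigma\cE'$ must begin with $\cC_1\et\sigma\cC_1'$, which gives the opposite inclusion. Thus $\ex(\cE')=\ex(\cC_1')=\ex(\cC_2')$, and the same channels have timer $1$ in $\cC_1$ and in $\cE$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:lift}(1),
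\[
 \cC_2|W\wk\cE|W\et\sigma\cE'|W_2\wk\cC_2'|W_2,
\]
where $W_1$ and $W_2$ differ at most in the values delivered to active receivers.

If $\hor(\cC_1')=0$, then $\cC_1'|W_1\sim\cC_1'|W_2\Ss\cC_2'|W_2$ by Lemma~\ref{lem:data}. Otherwise each entry $(1,v)$ of a channel $c$ in $\cC_1$ gives an action $\gamma(c,v)$. Since $\cE$ matches it with no preceding $\tau$-action, $\cE$ has the same entry. Hence $W_1=W_2$.

\smallskip
\emph{(e) $\cC_1|W\et{\gamma(c,v)}\cC_1'|W_1$.} By (a)--(d), the relation ${\sim}{\Ss}{\sim}$ preserves horizons. We use the match from (d). Since $\hor(\cC_1')\ge\hor(\cC_1'|W_1)\ge1$, we have $W_1=W_2$, and $c$ has entry $(1,v)$ in $\cE$. Also
\[
 \hor(\cE'|W_1)\ge\hor(\cC_2'|W_1)=\hor(\cC_1'|W_1)\ge1 .
\]
So the time step of $\cE|W$ is a $\gamma(c,v)$-action.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\cC_1\bk\cC_2$ then $\cC_1\simeq\cC_2$.
\end{theorem}
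\begin{proof}
The relation $\bk$ transfers $\tau$ and $\sigma$ and preserves $\ex$, so it is a barbed bisimulation. By Theorem~\ref{thm:ctx} it is closed under parallel composition.
\end{proof}

\subsection{Completeness}\label{sec:complete}

The check $\mathsf{exp}(c)$ is of no use to an observer once time has stopped. The following example shows that exposure can be detected all the same. From now on $\overline z$ abbreviates $\out z\err.\nil$.

\begin{example}[Observing exposure without time]\label{ex:notime}
Let $B$ be $\nu d{:}(0,\err).d[x].\nil$ or $\fix X{\tau.X}$; both stop time in every context. Let $c$ be exposed in $\Gamma_1$ and idle in $\Gamma_2$. The counterexamples to completeness in \cite[Section~4.2]{CHM15} assert that $\cC_1=\Gamma_1\cf B$ and $\cC_2=\Gamma_2\cf\out cv\,|\,B$ are related by $\simeq$. Take fresh channels $f_i,g_i$ and put
\[
 T_i=\overline{f_i}+\overline{g_i}+\rcv c\nil\qquad(i=1,2).
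\]
In $\cC_1|T_1|T_2$, rule (RcvLate) removes the weak barbs on $f_1$ and $g_1$ and keeps those on $f_2$ and $g_2$. In $\cC_2|T_1|T_2$, a channel stays exposed once it has been used, so the first two barbs can both disappear only if $T_1$ receives. This requires the broadcast on $c$. At that moment $T_2$ either has already resolved its choice or is forced to receive, so it loses at least one of its barbs. Hence $\cC_1\not\cong\cC_2$.
\end{example}

\subsubsection{Probes and experiments}

A station broadcasts at most once in a slot, so no station can conduct a sequence of tests within a slot. Our observers are instead parallel compositions of many small \emph{probes}, each used at most once, whose states can be read from the weak barbs.

Each probe has four \emph{private channels} $r,f,g,h$ and a \emph{body} $A$. Put
\[
 \Ready(A)=\out r\err.\overline r+\tau.\Armed(A),\qquad\Armed(A)=\overline f+\overline g+A .
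\]
There are two kinds of probe.
\begin{itemize}
\item A \emph{timed probe} of \emph{delay} $t\ge0$ is $\sigma^t.\Ready(A)$, where $A$ is one of
\[
 \lis(c)=\rcv c\nil,\qquad\snd(c,v)=\out cv,\qquad\clm(c,v)=\out cv.\overline h+\rcv c\nil .
\]
\item Given $c$ and $v$, let $B_1=\Ready([x=v]\overline h,\nil)$ and $B_{k+1}=c?(x).B_k$. The \emph{monitor} for $(c,v)$ of \emph{rank} $k\ge1$ is $c?(x).B_k$ when $c$ is idle, and $c[x].B_k$ when $c$ is exposed.
\end{itemize}
A monitor passes from its first form to its second when $c$ becomes exposed. Its rank changes only at a time step taken while $c$ has an entry $(1,u)$. At such a step a rank $k>1$ becomes $k-1$, and a monitor of rank $1$ becomes $\Ready([u=v]\overline h,\nil)$.

A \emph{plan} is a finite multiset of descriptions of probes. A description gives the delay and body of a timed probe, or the pair $(c,v)$ and rank of a monitor, but not the private channels.

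\begin{definition}[Experiments]
An \emph{experiment} on $\cC=\Gamma\cf V$ with plan $M$ is a configuration $\Delta\cf V\,|\,O$, together with a finite set $Z$ of channels, such that:
\begin{enumerate}
\item no channel of $Z$ is free in $V$ or mentioned in $M$, and $\Delta$ agrees with $\Gamma$ outside $Z$;
\item $O$ is a parallel composition of one probe for each element of $M$ and of \emph{debris}, that is, stations $\sigma^k.\nil$ and $\sigma^k.\overline z$ with $k\ge0$ and $z\in Z$, and stations $c[x].\nil$ with $c$ exposed;
\item the private channels of the probes are pairwise distinct members of $Z$, are idle in $\Delta$, and do not occur in the debris.
\end{enumerate}
Two experiments are \emph{aligned} if they have the same set $Z$, the same plan, and the same private channels for each element of the plan. Their debris may differ.
\end{definition}

In a run from an experiment, each probe moves forward through the following \emph{phases}. It is \emph{waiting} until it has the form $\Ready(A)$, when it is \emph{ready}. It is \emph{armed} when it has the form $\Armed(A)$. It is \emph{spent on $z$} once it has broadcast on $z\in\{r,f,g\}$, and \emph{used} once its choice has been resolved by the body $A$. Ready and armed probes can broadcast, so they prevent time steps. Ready probes ignore inputs. Spent and used probes are debris, and debris evolves only into debris.

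By Lemma~\ref{lem:basic}(1,4), a run from an experiment on $\cC$ \emph{projects} to a sequence of actions from $\cC$ to some $\cC'$. Internal moves and broadcasts of $V$ become $\tau$-actions, time steps become $\sigma$-actions, and the broadcasts on $c$ of bodies $\snd(c,v)$ and $\clm(c,v)$ become inputs. The other moves of $O$ affect neither $V$ nor the channels outside $Z$, and are dropped. If no probe is armed and no monitor is ready at the end, then the run ends in an experiment on $\cC'$, whose plan describes the waiting and ready probes.

Conversely, an action $\cC\et\alpha\cC'$ can be \emph{executed} by a run that ends in an experiment on $\cC'$, as follows.
\begin{itemize}
\item For $\alpha=\tau$, let $V$ make its move.
\item For $\alpha=c?v$, arm a probe $\snd(c,v)$ of delay $0$ and let it broadcast on $c$. The plan must contain such a probe.
\item For $\alpha=\sigma$, spend every probe of delay $0$ on its channel $r$, and let each station $\overline z$ of the debris broadcast. All stations of $O$ now let time pass. Take the time step, and then spend on $r$ every monitor that has become ready.
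\end{itemize}

\begin{lemma}[Reaching the horizon]\label{lem:drive}
Let $\hor(\cC)\ge k\ge1$, with $k$ finite. There is a plan $N(\cC,k)$, consisting of $\snd$ probes, with the following property. Every experiment on $\cC$ whose plan includes $N(\cC,k)$, and whose debris contains $\sigma^k.\overline h$, has a weak barb on $h$.
\end{lemma}
\begin{proof}
Choose a sequence of $\tau$-, input and $\sigma$-actions from $\cC$ that ends with its $k$-th $\sigma$-action. For each input $c?v$ in it, preceded by $t$ time steps, put a probe $\snd(c,v)$ of delay $t$ into $N(\cC,k)$. The sequence can then be executed, and afterwards the given station is $\overline h$.
\end{proof}

The next lemma shows that a run with the same final weak barbs as a given one must have treated the probes in the same way.

\begin{lemma}[Matching runs]\label{lem:match}
Let $\cD_1,\cD_2$ be aligned experiments, and let $\cD_1\red^*\cD_1'$ and $\cD_2\red^*\cD_2'$ be runs such that $\cD_1'$ and $\cD_2'$ have the same weak barbs.
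\begin{enumerate}
\item Suppose the first run is instantaneous and leaves some probe of delay $0$ ready. Then the second run is instantaneous, and every probe is in the same phase in $\cD_1'$ and $\cD_2'$.
\item Suppose the first run has exactly one time step. Suppose it leaves all probes of delay $0$ and one probe of delay $1$ spent on $r$, and the other probes of delay $1$, of which there is at least one, ready. Then all this is true of the second run. Moreover, every monitor spent on $r$ in $\cD_1'$ is spent on $r$ in $\cD_2'$.
\end{enumerate}
Here delays refer to the initial plan.
\end{lemma}
\begin{proof}
The \emph{signature} of a probe is the set of channels among its $r,f,g$ on which the whole configuration has a weak barb. These channels are initially idle, no other station broadcasts on them, and broadcasts cannot be blocked. So the possible signatures are as follows.
\[
\begin{array}{c|c|c|c|c}
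\text{waiting}&\text{ready}&\text{armed}&\text{spent on }z&\text{used}\\\hline
\{r,f,g\}\text{ or }\emptyset&\{r,f,g\}&\{f,g\}&\{z\}\text{ or }\emptyset&\emptyset
\end{array}
\]
A probe spent on $z$ has signature $\{z\}$ if no time step has occurred since it was spent. For $z=r$ this remains true after one time step, because of the second broadcast $\overline r$. By hypothesis each probe has the same signature in $\cD_1'$ and $\cD_2'$.

(1) A probe of delay $0$ is never waiting. So the one that is ready in $\cD_1'$ is ready in $\cD_2'$, and hence throughout the second run. That run is therefore instantaneous. On both sides the monitors and the probes of positive delay are still waiting, and the phase of a probe of delay $0$ is determined by its signature.

(2) Every probe spent on $r$ in $\cD_1'$ has signature $\{r\}$, so it is spent on $r$ in $\cD_2'$. One of them has delay $1$, so the second run contains a time step. No probe of delay $1$ is then waiting in $\cD_2'$, so those with signature $\{r,f,g\}$ are ready. They exclude a second time step.
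\end{proof}

Below, a \emph{spare} is an extra $\lis$ probe, included only to meet the hypotheses of Lemma~\ref{lem:match}. We can now give the general form of the argument in Example~\ref{ex:notime}.

\begin{lemma}[Arming]\label{lem:arm}
Let $\cD_1,\cD_2$ be aligned experiments, with $c$ idle in $\cD_1$. Suppose the plan contains three probes of delay $0$: a probe $p$ with body $\lis(c)$ or $\clm(c,v)$, a probe $q$ with body $\lis(c)$, and a spare. Let $\cD_1'$ be obtained by arming $p$ and $q$, and suppose $\cD_2\red^*\cD_2'$ with $\cD_1'\bb\cD_2'$. Then this run is instantaneous, $p$ and $q$ are armed in $\cD_2'$, and $c$ is idle in $\cD_2'$, hence also in $\cD_2$.
\end{lemma}
\begin{proof}
The first two assertions follow from Lemma~\ref{lem:match}(1). Suppose $c$ is exposed in $\cD_2'$. Then $q$ can be used by rule (RcvLate), giving $\cD_2'\red\cD_2''$. Let $\cD_1'\red^*\cD_1''$ with $\cD_1''\bb\cD_2''$. Apply Lemma~\ref{lem:match}(1), with the sides exchanged, to the whole runs from $\cD_2$ and $\cD_1$. It shows that $q$ is used in $\cD_1''$ while $p$ is still armed.

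Since $c$ is idle in $\cD_1'$, the use of $q$ requires a broadcast on $c$ between $\cD_1'$ and $\cD_1''$. At the first such broadcast $p$ is listening on the idle channel $c$. So $p$ is either the sender or, by Lemma~\ref{lem:basic}(2), a receiver. In both cases it is used, a contradiction.
\end{proof}

\subsubsection{Proving completeness}

Probes are consumed as a computation proceeds. We therefore work with a relation that keeps arbitrarily large plans in reserve.

\begin{definition}
Write $\cC_1\asymp_M\cC_2$ if there are aligned experiments $\cD_1\bb\cD_2$, on $\cC_1$ and $\cC_2$ respectively, whose plan includes the multiset $M$. Write $\cC_1\asymp\cC_2$ if $\cC_1\asymp_M\cC_2$ for every plan $M$.
\end{definition}

The relation $\asymp$ is symmetric. It preserves $\ex$, by Lemma~\ref{lem:arm} applied to a plan with three probes $\lis(c)$ of delay $0$.

\begin{proposition}\label{prop:entry}
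If $\cC_1|W\bb\cC_2|W$ for every simple observer $W$, then $\cC_1\asymp\cC_2$.
\end{proposition}
\begin{proof}
Taking $W=\nil$ shows that $\cC_1$ and $\cC_2$ have the same weak barbs. For a channel that is free in neither term, a weak barb just means exposure. Hence infinitely many channels are idle in both configurations and free in neither term, and we choose private channels among these.

If a plan has no monitors, one simple observer $O$ gives aligned experiments $\cC_1|O\bb\cC_2|O$ with that plan. Lemma~\ref{lem:arm} then shows that $\ex(\cC_1)=\ex(\cC_2)$. So monitors also take the same form on both sides, and such an $O$ exists for every plan.
\end{proof}

We shall show that $\asymp$ is a bisimulation up to $\sim$. The next lemma allows the matching action to depend on the plan.

\begin{lemma}[Finite choice]\label{lem:choice}
Suppose that for every plan $M$ there is $\cC_2'$ with $\cC_2\wt\alpha\cC_2'$ and $\cC_1'\asymp_M\cC_2'$. Then there is $\cC_2'$ with $\cC_2\wt\alpha\cC_2'$ and $\cC_1'\asymp\cC_2'$.
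\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite} there are finitely many candidates. If each of them failed for some plan, all of them would fail for the multiset union of these plans.
\end{proof}

\begin{proposition}[Preserving $\tau$-actions and inputs]\label{prop:inst}
The relation $\asymp$ transfers $\iota(c)$, $\tau$ and $c?v$.
\end{proposition}
\begin{proof}
The case of $\iota(c)$ holds because $\asymp$ preserves $\ex$. Let $\cC_1\asymp\cC_2$ and $\cC_1\et\alpha\cC_1'$, with $\alpha$ equal to $\tau$ or $c?v$, and fix a plan $M$. Take aligned experiments $\cD_1\bb\cD_2$ whose plan includes $M$, a spare of delay $0$ and, if $\alpha=c?v$, a further probe $\snd(c,v)$ of delay $0$. Execute the action to obtain $\cD_1'$, and let $\cD_2\red^*\cD_2'$ with $\cD_1'\bb\cD_2'$.

By Lemma~\ref{lem:match}(1) the second run is instantaneous. It uses the further probe, if there is one, and leaves the phases of all other probes unchanged. So it projects to $\cC_2\wt\alpha\cC_2'$, and $\cD_1',\cD_2'$ are aligned experiments witnessing $\cC_1'\asymp_M\cC_2'$. Now apply Lemma~\ref{lem:choice}.
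\end{proof}

\begin{proposition}[Detecting the end of a transmission]\label{prop:end}
Let $\cC_1\asymp\cC_2$, where both have a $\sigma$-action, and let $c$ have entry $(1,v)$ in $\cC_1$. Then $c$ has an entry $(1,u)$ in $\cC_2$. If $\cC_1$ has a $\gamma(c,v)$-action, then $u=v$.
\end{proposition}
\begin{proof}
Let $\cC_1\et\sigma\cC_1'$. Take aligned experiments $\cD_1\bb\cD_2$ whose plan contains two spares of delay $1$ and a monitor $m$ for $(c,v)$ of rank $1$. Execute the $\sigma$-action in $\cD_1$ and then spend one spare on $r$. This run spends $m$ on $r$. By Lemma~\ref{lem:match}(2), a matching run from $\cD_2$ also spends $m$, has exactly one time step, and has no input in its projection. Since $\cC_2$ has no $\tau$-action, the time step is that of $\cC_2$ itself. As $m$ became ready, $c$ has an entry $(1,u)$ in $\cC_2$.

Suppose now that $\hor(\cC_1')\ge1$. Repeat the argument with a plan that also includes $N(\cC_1',1)$, with all delays increased by one. This time, instead of spending $m$, arm it and evaluate its matching $[v=v]$. The run ends in an experiment on $\cC_1'$ whose debris contains $\sigma.\overline h$, where $h$ belongs to $m$. By Lemma~\ref{lem:drive} it has a weak barb on $h$. In the matching run the only time step is again that of $\cC_2$, so $m$ receives $u$. A weak barb on $h$ is then possible only if $u=v$.
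\end{proof}

\begin{proposition}[Preserving time steps and deliveries]\label{prop:time}
The relation $\asymp$ transfers $\sigma$ and $\gamma(c,v)$, and preserves horizons.
\end{proposition}
\begin{proof}
Let $\cC_1\asymp\cC_2$ and $\cC_1\et\sigma\cC_1'$. Since $\cC_1$ has no $\tau$-action, Proposition~\ref{prop:inst} gives
\begin{equation}\label{eq:stable}
 \cC_2\wk\cE\quad\text{implies}\quad\cC_1\asymp\cE .
\end{equation}
Fix a plan $M$. Obtain $M^\uparrow$ from it by adding one to every delay, and to the rank of every monitor whose channel has timer $1$ in $\cC_1$. Take aligned experiments $\cD_1\bb\cD_2$ whose plan includes $M^\uparrow$ and two spares of delay $1$. Execute the $\sigma$-action and spend one spare on $r$. This gives an experiment $\cD_1'$ on $\cC_1'$ whose plan includes $M$.

Let $\cD_2\red^*\cD_2'$ with $\cD_1'\bb\cD_2'$. By Lemma~\ref{lem:match}(2), the timed probes have the same phases and remaining delays on both sides, and the run projects to
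\[
 \cC_2\wk\cE\et\sigma\cE'\wk\cC_2' .
\]
By \eqref{eq:stable} and Proposition~\ref{prop:end}, used in both directions, the same channels have timer $1$ in $\cC_1$ and in $\cE$. Hence the same monitors become ready in the two runs, and the others end with equal ranks. Those that become ready are spent on $r$ in $\cD_1'$, and therefore in $\cD_2'$. So $\cD_2'$ is an experiment on $\cC_2'$ aligned with $\cD_1'$, and $\cC_1'\asymp_M\cC_2'$. By Lemma~\ref{lem:choice}, $\asymp$ transfers $\sigma$. Together with Proposition~\ref{prop:inst}, this shows that it preserves horizons.

Finally let $\cC_1\et{\gamma(c,v)}\cC_1'$. Match the underlying time step by $\cC_2\wk\cE\et\sigma\cE'\wk\cC_2'$ with $\cC_1'\asymp\cC_2'$. By \eqref{eq:stable} and Proposition~\ref{prop:end}, $c$ has entry $(1,v)$ in $\cE$. Also $\hor(\cE')\ge\hor(\cC_2')=\hor(\cC_1')\ge1$. Hence $\cE\et{\gamma(c,v)}\cE'$.
\end{proof}

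Claims remain. A probe that wins a channel with the value $v$ can report this only $\delta_v$ slots later, so we first assume that there is enough time.

\begin{proposition}[Detecting claims]\label{prop:claim}
Let $\cC_1\asymp\cC_2$ and $\cC_1\et{\kappa(c,v)}\cC_1'$, with $\hor(\cC_1')\ge\delta_v$. Then $\cC_2\wt{\kappa(c,v)}\cC_2'$ for some $\cC_2'$ with $\cC_1'\asymp\cC_2'$.
\end{proposition}
\begin{proof}
Fix $M$. Take aligned experiments $\cD_1\bb\cD_2$ whose plan includes $M$, the plan $N(\cC_1',\delta_v)$, and three further probes of delay $0$: $p$ with body $\clm(c,v)$, $q$ with body $\lis(c)$, and a spare. Arm $p$ and $q$ to obtain $\cD_1'$, and let $\cD_2\red^*\cD_2'$ with $\cD_1'\bb\cD_2'$. By Lemma~\ref{lem:arm}, $p$ is armed and $c$ is idle in $\cD_2'$.

In $\cD_1'$, let $p$ broadcast $v$ on $c$ and let the tested term make its given transition. This uses $p$ and $q$. The result $\cD_1''$ is an experiment on $\cC_1'$ whose debris contains $\sigma^{\delta_v}.\overline h$, where $h$ belongs to $p$. By Lemma~\ref{lem:drive}, $\cD_1''\Downarrow_h$.

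Let $\cD_2'\red^*\cD_2''$ with $\cD_1''\bb\cD_2''$. By Lemma~\ref{lem:match}(1) the whole run from $\cD_2$ is instantaneous, uses $p$ and $q$, and changes no other phase. Since $\cD_2''\Downarrow_h$, the probe $p$ was used by broadcasting. No other broadcast on $c$ occurred between $\cD_2'$ and that moment, as it would have forced $p$ to receive. So $c$ was idle when $p$ broadcast, and the run projects to $\cC_2\wt{\kappa(c,v)}\cC_2'$. The experiments $\cD_1'',\cD_2''$ witness $\cC_1'\asymp_M\cC_2'$, and Lemma~\ref{lem:choice} applies.
\end{proof}

If time stops too early, the probe cannot report. The claim can nevertheless be matched.

\begin{proposition}[Preserving claims]\label{prop:allclaims}
Let $\cC_1\asymp\cC_2$ and $\cC_1\et{\kappa(c,v)}\cC_1'$. Then $\cC_2\wt{\kappa(c,v)}\cC_2'$ for some $\cC_2'$ with $\cC_1'\mathrel{{\sim}{\asymp}{\sim}}\cC_2'$.
\end{proposition}
\begin{proof}
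By Proposition~\ref{prop:claim} we may assume $\hor(\cC_1')<\delta_v$. Let $w$ be a value whose transmission time is least among all values. There are two cases.

Suppose $\hor(\cC_1')\ge\delta_w$. We claim the channel with $w$ and then send $v$. By Lemma~\ref{lem:basic}(2),
\[
 \cC_1\et{\kappa(c,w)}\cE_1\et{c?v}\cF_1,
\]
where $\cF_1$ is $\cC_1'$ with the entry $(\delta_v,v)$ of $c$ replaced by $(\delta_v,\err)$. Lemma~\ref{lem:beyond}, with $k=\delta_v$, gives $\cC_1'\sim\cF_1$. Hence $\hor(\cE_1)\ge\hor(\cF_1)=\hor(\cC_1')\ge\delta_w$. Propositions~\ref{prop:claim} and~\ref{prop:inst} now give
\[
 \cC_2\wt{\kappa(c,w)}\cE_2\wt{c?v}\cF_2,\qquad\cF_1\asymp\cF_2 .
\]
In this sequence, replace $\kappa(c,w)$ by $\kappa(c,v)$ and delete the later input, which is on an exposed channel. By Lemma~\ref{lem:basic}(1,2) the other steps can be repeated. We obtain $\cC_2\wt{\kappa(c,v)}\cC_2'$, where $\cC_2'$ and $\cF_2$ differ only in the entry of $c$, whose timer is at least $\delta_v$ in both. As $\hor(\cF_2)=\hor(\cF_1)<\delta_v$, Lemma~\ref{lem:beyond} gives $\cF_2\sim\cC_2'$.

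Suppose instead that $\hor(\cC_1')<\delta_w$. By Proposition~\ref{prop:inst}, $\cC_2\wt{c?v}\cF$ with $\cC_1'\asymp\cF$, and so $\hor(\cF)<\delta_w$. The channel $c$ is idle in $\cC_2$, so Lemma~\ref{lem:late} yields $\cC_2\wt{\kappa(c,v)}\cC_2'$. Either $\cC_2'=\cF$, or the two differ as described in Lemma~\ref{lem:late}(2). In the latter case $\delta_u,\delta_v\ge\delta_w$, so Lemma~\ref{lem:beyond} with $k=\delta_w$ gives $\cF\sim\cC_2'$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\cC_1|W\bb\cC_2|W$ for every simple observer $W$, then $\cC_1\bk\cC_2$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:inst}, \ref{prop:time} and~\ref{prop:allclaims}, the relation ${\sim}{\asymp}{\sim}$ is a bisimulation. By Proposition~\ref{prop:entry} it contains $(\cC_1,\cC_2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:sub}
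In \cite{CHM15}, reduction barbed congruence is defined using guarded configurations and contexts only. This gives the same relation on guarded configurations. Indeed the restriction of $\bk$ to them satisfies that definition. Conversely, any relation satisfying it implies condition (4) of Theorem~\ref{thm:main}, because simple observers are guarded.
\end{remark}

\begin{remark}\label{rem:fresh}
Some supply of idle channels is indispensable. Suppose that in Example~\ref{ex:notime} we allowed $\Gamma_1$ to expose every channel, and $\Gamma_2$ every channel but $c$. Then, in every context, all reachable configurations would have weak barbs on all channels. So $\cC_1\simeq\cC_2$ would hold, although only $\cC_2$ has the action $\iota(c)$.
\end{remark}

\section{Applications}\label{sec:apps}

We now return to guarded configurations and determine the status of the original bisimilarity. First, its completeness does not depend on well-formedness.

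\begin{corollary}\label{cor:complete}
For all guarded configurations, $\cC_1\simeq\cC_2$ implies $\cC_1\approx\cC_2$. The converse fails even for well-formed configurations.
\end{corollary}
\begin{proof}
Actions preserve guardedness, and by Lemma~\ref{lem:guarded} the two versions of (Deliver) agree on guarded configurations. So there $\bk$ is contained in $\approx$. Now use Theorem~\ref{thm:main} and Example~\ref{ex:unsound}.
\end{proof}

In Example~\ref{ex:unsound}, both the networks and the observer contain a choice between sending and listening on the same channel. Both occurrences are necessary. Call a system term \emph{unmixed} if no term derivable from it by zero or more transitions, in any environments, has a station that can broadcast on a channel on which it listens.

\begin{theorem}\label{thm:unmixed}
Let $\cC_1$ and $\cC_2$ be guarded, and not necessarily well-formed.
\begin{enumerate}
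\item $\cC_1\approx\cC_2$ if and only if $\cC_1|W\bb\cC_2|W$ for every guarded unmixed $W$.
\item If the terms of $\cC_1$ and $\cC_2$ are unmixed, then $\cC_1\approx\cC_2$ if and only if $\cC_1\simeq\cC_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For the implication from right to left, define $\asymp$ using only plans without $\clm$ probes. The observers in Proposition~\ref{prop:entry} are then unmixed. The proofs of Propositions~\ref{prop:entry}, \ref{prop:inst}, \ref{prop:end} and~\ref{prop:time} need no $\clm$ probes. They show that this relation contains $(\cC_1,\cC_2)$ and transfers all actions other than claims. By Lemma~\ref{lem:guarded}, $\cC_1\approx\cC_2$.

For the converse, we show that the pairs $(\cC_1|W,\cC_2|W)$, with $\cC_1\approx\cC_2$ guarded and $W$ unmixed, form a barbed bisimulation. They have equal sets of exposed channels, so it suffices to match reductions. Cases (a), (b) and (d) of Theorem~\ref{thm:ctx} use no claims, and in (d) we always have $W_1=W_2$. There remains a broadcast $c!v$ from $W$ to $W'$, received by $\cC_1\et{c?v}\cC_1'$. Take a match $\cC_2\wk\cE\et{c?v}\cE'\wk\cC_2'$. If $\ex(\cE)=\ex(\cC_2)$, we argue as in case (c). Otherwise $c$ is idle in $\cC_2$ and $\ex(\cE)=\ex(\cC_2)\cup\{c\}=\ex(\cC_2')$. The broadcasting station of $W$ does not listen on $c$. With $W''$ as in Lemma~\ref{lem:basic}(5), Lemma~\ref{lem:lift} gives
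\[
 \cC_2|W\wk\cE|W''\et\tau\cE'|W'\wk\cC_2'|W' .
\]

(2) For unmixed terms the second alternative of Lemma~\ref{lem:late} cannot occur. So a weak input on an initially idle channel is also a weak claim with the same residual. The restriction of $\approx$ to guarded configurations with unmixed terms therefore transfers claims, and is contained in $\bk$. Theorem~\ref{thm:sound} and Corollary~\ref{cor:complete} conclude the proof.
\end{proof}

A term is unmixed if, for instance, all its choices are between broadcasts and $\tau$-prefixed processes. This holds for the routing and TDMA networks of \cite[Section~5]{CHM15}, so the appeal to soundness in those case studies is justified by Theorem~\ref{thm:unmixed}(2).

\section{Conclusions and related work}\label{sec:concl}

We have characterised contextual equivalence in CCCP by an ordinary weak bisimilarity, on all configurations and with arbitrary recursion. In addition to the observations identified in \cite{CHM15}, an observer can tell whether it was first to use an idle channel. It can detect exposure even after time has stopped, whereas it can inspect a delivered value only if time can advance once more. Observers gain nothing from restriction, ill-formedness or unguarded recursion, nor from being extended during a computation.

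The closest work is that of Cerone, Hennessy and Merro \cite{CHM15}. The calculus, the barbs and all extensional actions except claims are theirs. So are the method of lifting $\tau$-actions by tracking exposed channels, which underlies Lemma~\ref{lem:lift}, and the use of a matching on a received value to detect deliveries. Their calculus derives from the timed calculus of Merro, Ballardin and Sibilio \cite{MBS11}, whose labelled bisimilarity is a sound but incomplete proof method. Collisions were modelled earlier, without explicit time, by Lanese and Sangiorgi \cite{LS10}. Wang and Lu \cite{WL13} treat time together with mobility, and van Glabbeek, H\"ofner and Markl \cite{GHM19} give a timed algebra for link layer protocols. For Prasad's broadcast calculus CBS \cite{Pra95}, which has neither time nor collisions, Hennessy and Rathke \cite{HR98} characterised barbed congruence by a labelled bisimilarity.

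The two styles of contextual equivalence go back to Milner and Sangiorgi \cite{MS92} and to Honda and Yoshida \cite{HY95}. Fournet and Gonthier \cite{FG05} proved that they agree in the asynchronous $\pi$-calculus. Recording the state of an observer in fresh barbs, and appealing to image-finiteness to pass from finite tests to a bisimulation, are standard techniques; see \cite{SW01}. In CCCP image-finiteness holds for every configuration. The difficulties here are that a station cannot sequence several tests within a slot, and that the tested network can stop time. The probes of Section~\ref{sec:complete} deal with the first, and the lemmas on the horizon deal with the second.

\appendix
\section{Technical definitions and proofs}

We call a station \emph{asleep} if it is a delay $\sigma.P$ or an active receiver. Its only instantaneous transitions are ignored inputs. A station is asleep after it broadcasts, starts a reception, or evaluates a matching.

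\paragraph{Proof of Lemma~\ref{lem:basic}.}
For guarded terms most of these facts appear in \cite[Section~2.2]{CHM15}. The arguments below do not use guardedness.

(1) Use induction on derivations. An input on a channel that is not free is ignored whatever its entry. Apart from this, the rules consult only entries of free channels. They ask only whether a channel is exposed, except for (ActRcv) and (EndRcv). Exactly one of these two applies to an active receiver on an exposed channel, according to whether the timer is $1$, and (EndRcv) uses the value only in a substitution.

(2) If $c$ is exposed or $W$ does not listen on $c$, then (RcvIgn) applies. Rules (Rcv), (SumRcv) and (Rec) then apply to no station, so the residual is $W$. Now let $c$ be idle, and let a station listen on $c$. It has an input transition, by induction on the least depth at which a receiver on $c$ occurs under choices and recursions only. Indeed, selecting the appropriate summand or unfolding an outermost recursion decreases this depth. In any derivation of such a transition every process listens on $c$. So the derivation starts from (Rcv), and the residual is an active receiver on $c$. Rules (Par) and (Res) extend these facts to system terms. No residual depends on $v$.

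(3) Use induction on the derivation of the $\sigma$-transition. At most one rule for $\sigma$ applies to a term, which gives uniqueness. The terms in the rules (TimeNil), (Sleep), (Timeout), (ActRcv) and (EndRcv) have no $\tau$- or output transition; for (Timeout) this is because $c$ is idle. In the other rules, a $\tau$- or output transition of the term in the conclusion would require one of a term in a premise.

(4) The only other applicable rule is (RcvIgn). It can be replaced by (RcvIgn) on both components followed by (Par).

(5) In the given derivation all stations other than $P$ make $c?v$-transitions. By (2) they have $c?u$-transitions with the same residuals. Combining these with a $c?u$-transition of $P$ gives $W''$. If $P$ does not listen on $c$, it is unchanged and can still make its broadcast. Once $c$ is exposed, all other stations ignore that broadcast, and the result is $W'$.\qed

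\begin{definition}[Shapes]
The \emph{shape} of a term is obtained by deleting all expressions and tests, and all continuations of broadcasts, receivers, active receivers, delays and matchings. The channels of broadcasts and receivers are kept. Of the entry of a restricted channel, the shape records only whether it is exposed.
\end{definition}

Substituting values for data variables does not change the shape, and taking shapes commutes with the unfolding of recursion. The shape determines the channels on which a term listens.

\paragraph{Proof of Lemma~\ref{lem:guarded}.}
Every active receiver of $\cC'$ results from (ActRcv), so $\cC'$ is well-formed. It is also guarded, and both properties are preserved by $\tau$-actions.

The shape of a closed guarded term contains no process variable, so unfolding an outermost recursion makes the shape smaller. Consider the sum of the sizes of the shapes of the stations that are not asleep. In a $\tau$-action, each station that moves either falls asleep or passes to a process of smaller shape, so this sum decreases. Hence $\cC'\wk\cE$ for some $\cE$ with no $\tau$-action.

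Each station of $\cE$ is an active receiver on an exposed channel, or is built by choice and recursion from $\nil$, delays, and receivers on idle channels. By induction on the size of its shape, it has a $\sigma$-transition. So $\cE$ has a $\sigma$-action.\qed

\paragraph{Proof of Lemma~\ref{lem:finite}.}
For a possibly open process $P$, let $K(P)$ be the least set containing $P$ that is closed under taking a summand, removing a leading $\tau$, and unfolding an outermost recursion. This set is finite, by structural induction. For recursion one uses the inclusion
\[
 K(\fix XP)\subseteq\{\fix XP\}\cup\{Q\{\fix XP/X\}:Q\in K(P)\},
\]
which holds because the right side is closed under the three operations.

During instantaneous transitions, a station $P$ stays in $K(P)$ until it falls asleep. It can fall asleep in only finitely many ways, each determined by a broadcast, receiver or matching in $K(P)$. In particular it broadcasts at most once, with a label from a finite set. So only finitely many terms and environments are reachable from a configuration by $\wk$. For the same reasons an input has finitely many residuals, and by Lemma~\ref{lem:basic}(3) a time step has at most one. The result follows by composing these relations.\qed

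\paragraph{Proof of Lemma~\ref{lem:data}.}
Let two terms have the same shape, and let their environments expose the same channels. By induction on derivations, each transition of one labelled $\tau$ or $c?v$ is matched by a transition of the other with the same label. Each transition labelled $c!v$ is matched by one labelled $c!u$, for some $u$. The residuals again have the same shape. For (Snd), (Then) and (Else) this is because the residual is a delay, whatever the value or the outcome of the test. The updated environments again expose the same channels.

Now relate two configurations if both have horizon $0$, they expose the same channels, and their terms have the same shape. Such configurations have no $\sigma$- or $\gamma$-actions, and their residuals have horizon $0$. By the previous paragraph the relation is a strong bisimulation. It contains $(\cC|W_1,\cC|W_2)$, since $\hor(\cC|W_i)\le\hor(\cC)=0$.\qed

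\paragraph{Proof of Lemma~\ref{lem:beyond}.}
Consider the set of all pairs $(\cC,\cE)$ that satisfy the hypothesis for some $k$. The two configurations expose the same channels, and the stations in which they differ are asleep. So they have corresponding $\tau$-, input, $\kappa$- and $\iota$-actions. The residuals satisfy the hypothesis with the same $k$, because timers do not decrease and the horizon does not increase.

Both exceptional stations let time pass, as $c$ is exposed. By Lemma~\ref{lem:basic}(1), $\cC$ has a $\sigma$-action if and only if $\cE$ has one. In that case $1\le\hor(\cC)<k$, so the timer of $c$ is at least $2$ on both sides. The common stations therefore have equal residuals. The active receiver is unchanged, and $\sigma^m.Q$ becomes $\sigma^{m-1}.Q$. So the residuals satisfy the hypothesis with $k-1$.

It follows that related configurations have the same horizon. Neither has a $\gamma$-action on $c$, and the entries of the other channels agree. Hence the $\gamma$-actions correspond as well, and the relation is a strong bisimulation.\qed

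\paragraph{Proof of Lemma~\ref{lem:late}.}
If $c$ is still idle when the input occurs, that input is a claim and (1) holds. Otherwise consider the first broadcast on $c$ in the sequence, say of the value $u$ by the station $P$. Using Lemma~\ref{lem:basic}(5), replace this step by the action $\kappa(c,v)$. If $P$ does not listen on $c$, follow it by the same broadcast of $P$. Then repeat the remaining steps, omitting the original input. This is possible by Lemma~\ref{lem:basic}(1,2): the same channels are exposed, the omitted input changed no station, and the residual of $P$ is asleep in both sequences. Let $\cC''$ be the result. Its environment agrees with that of $\cC'$ except possibly at $c$.

If $P$ listens on $c$, then (2) holds. If it does not, the two terms are equal. Moreover the two sequences contain the same transmissions on $c$, of which there are at least two. In both, the final entry of $c$ therefore consists of the greatest of their transmission times and the value $\err$. So (1) holds.\qed

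\end{document}
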